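# Data-Derived and Weak Universality for Sources with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model class that is too rich for uniform guarantees may still admit a code whose redundancy vanishes source by source. Sometimes the sample also reveals when the redundancy has become small. Santhanam, Anantharam and Szpankowski characterized this second, *data-derived*, property for i.i.d. sources on a countable alphabet. We characterize both properties for sources with arbitrary memory.

A class on a countable alphabet is compressible in the data-derived sense exactly when a sequential test can rule out its *deceptive measures*, which need not belong to the class. For σ-compact classes of stationary ergodic sources, this says that the ergodic decomposition of every deceptive measure gives the class mass zero. The criterion is not local, and σ-compactness cannot be dropped. The same method decides when any quantity can be bounded from data, and settles the entropy problem left open in the i.i.d. case.

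For pointwise guarantees we prove a redundancy–capacity theorem. Given an analytic class on a standard Borel alphabet and any redundancy target, either one code meets the target at every source up to an additive constant, or one prior makes every code miss it almost surely. This answers a minimax question of D. Ryabko.

## 1 Introduction and Motivation

Text, genomes and financial records have large alphabets and long memory. A model class that describes such data is seldom small enough to allow an error bound that depends only on the sample size. Two questions then remain. What can be guaranteed for each source separately? And can the sample tell us when the guarantee has taken effect?

Universal compression puts these questions in a sharp form. A code is a probability measure $q$, and its redundancy against a source $p$ is the divergence $D_n(p\|q)$ between their laws on $n$ symbols. Uniform guarantees are well understood. By the redundancy–capacity theorem (Davisson and Leon-Garcia, 1980; Haussler, 1997), the minimax redundancy of a class is the largest average redundancy that a prior can force.

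Less is known about pointwise guarantees, which Davisson (1973) called weakly minimax. Kieffer (1978) decided when the per-symbol redundancy can vanish on a class of stationary ergodic sources over a countable alphabet. Rissanen (1984) and Merhav and Feder (1995) used priors to obtain lower bounds valid for most sources. D. Ryabko (2017; 2020, Section 5.2) considered arbitrary classes on finite alphabets. He showed that the best asymptotic per-symbol redundancy is attained, and left open whether it equals the value that priors can force.

The second question is the subject of Santhanam, Anantharam and Szpankowski (2022), cited below as SAS. They call a class *data-derived weakly compressible* (d.w.c.) if a stopping rule can announce, with prescribed confidence, that the per-symbol redundancy is small and will stay small. They prove that an i.i.d. class on $\mathbb N$ is d.w.c. exactly when the asymptotic redundancy of shrinking neighborhoods of every member tends to zero. They expect similar local criteria for most data-derived problems, and they leave the case of entropy bounds open. Related results for i.i.d. data concern insurability (Santhanam and Anantharam, 2015), testing with finitely many errors (Cover, 1973; Dembo and Peres, 1994), and tests of power one (Ram and Ramdas, 2026; Ramdas, 2026).

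Sources with long memory are part of the motivation in SAS, but their theorem does not cover them. The following example shows that something new happens.

**Example 1 (Hiding a period).** Begin with the Bernoulli sources whose parameters lie in $[1/3,2/3]$. Choose $m$ evenly spaced parameters in this interval, and concatenate $m$ very long blocks, each typical for one of them. Repeat the resulting word forever, starting from a random phase. This defines an ergodic Markov source. Add such sources to the class, for larger and larger $m$.

Every member of the enlarged class has a neighborhood that is easy to compress. In particular, the periodic sources do not approach any one Bernoulli source. However, a moderately long stretch of their output looks like the output of a Bernoulli source with a *random* parameter. A rule that stops on Bernoulli data therefore stops on them too, long before any code can have learned the repeated word. Example 17 shows that the class is not d.w.c., and that the obstruction disappears exactly when the Bernoulli parameters are restricted to a Lebesgue null set. □

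Thus the deception can come from a measure outside the class. Theorem 9 shows, for every class of sources on $\mathbb N$, that such deceptive measures are the only obstruction. Theorem 10 gives the explicit form: *a σ-compact class of stationary ergodic sources is d.w.c. iff no deceptive measure has ergodic components in the class with positive probability.* Ergodic decompositions of limit measures were used in hypothesis testing by D. Ryabko (2012). The theorem of SAS follows as a corollary, as does the solution of their entropy problem.

For the first question, Theorem 13 shows that *a redundancy bound can be met at every source iff, for every prior, the Bayes mixture meets it almost surely.* It holds at all rates and is exact up to a source-dependent constant. Theorem 14 deduces the minimax equality that Ryabko asked about. On finite alphabets it also treats lower bounds of Rissanen's type, which hold at all large sample sizes. For deterministic binary sequences, the two parts of Theorem 14 reduce to known facts about packing and Hausdorff dimension (Joyce and Preiss, 1995; Howroyd, 1995; Athreya et al., 2007). All our results concern existence, and we make no claims about computation.

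Section 2 formulates the problems and Section 3 collects background. Section 4 states the characterizations, and Section 5 gives examples that mark their limits. Sections 6 and 7 contain the proofs for data-derived and pointwise guarantees respectively. Two further proofs are in the appendices.

## 2 Formulation of the Problem

### 2.1 Notations

Logarithms are to base 2. The alphabet $\mathcal X$ is a standard Borel space, with a fixed compact metric topology that generates its σ-algebra. Let $M$ be the compact metrizable space of probability measures on $\mathcal X^\infty$, with the weak topology. Sources and codes are elements of $M$, and a *class* is a nonempty set $\Lambda\subset M$. We assume stationarity only where we say so.

For sources on $\mathbb N$ we take $\mathcal X=\bar{\mathbb N}=\mathbb N\cup\{\infty\}$, the one-point compactification. Allowing codes to use the symbol $\infty$ gains nothing, since replacing it by 1 only raises the probability of each word over $\mathbb N$. For such a word $w$, the cylinder $[w]\subset\bar{\mathbb N}^\infty$ is open and closed. Finite alphabets are regarded as subsets of $\mathbb N$.

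The divergence $D_n(p\|q)$ is nondecreasing in $n$, convex in $q$, and jointly lower semicontinuous. For $A\subset M$ put
$$R_n(A)=\inf_q\sup_{p\in A}D_n(p\|q),\qquad R(A)=\limsup_{n\to\infty}\frac{R_n(A)}{n},$$
with $R(\emptyset)=0$.

A *prior* on $A$ is a Borel probability measure $\pi$ on $A$, and its *mixture* is $q_\pi=\int p\,\pi(dp)$. For a stationary measure $\rho$, we write $W_\rho$ for its ergodic decomposition, the unique prior on ergodic measures whose mixture is $\rho$.

A set is *analytic* if it is a continuous image of a Polish space. Every Borel class is analytic.

### 2.2 Strong and Weak Compressibility

**Definition 2.** A class $\Lambda$ is *strongly compressible* if some code satisfies $D_n(p\|q)/n\to0$ uniformly over $p\in\Lambda$. It is *weakly compressible* if some code satisfies this for each $p\in\Lambda$.

A *target* is a sequence $r$ of Borel functions $r_n:\Lambda\to\mathbb R$. The code $q$ *meets $r$ at $p$* if
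$$\sup_n\big(D_n(p\|q)-r_n(p)\big)<\infty .$$

SAS exempt sources of infinite entropy from the requirement of weak compressibility. Their convention is recovered by deleting those sources from $\Lambda$. Since targets may depend on $p$, they include adaptive bounds such as $\frac12k(p)\log n$, where $k(p)$ is the dimension of the smallest model in a given list that contains $p$.

### 2.3 Compression in the Data-Derived Sense

Whenever stopping rules are involved, the sources are on $\mathbb N$. A *stopping rule* is a prefix-free set of nonempty words over $\mathbb N$. We write $\tau$ for the length of the stopping word with which the sample begins. The rule is *universal* for $\Lambda$ if $p(\tau<\infty)=1$ for all $p\in\Lambda$. With the convention $\sup\emptyset=0$, let
$$N_{\delta,q}(p)=\sup\{n: D_n(p\|q)>n\delta\}.$$

**Definition 3 (SAS).** The class $\Lambda$ is *d.w.c.* if there is a code $q$ with the following property. For all $\delta,\eta>0$, some universal stopping rule satisfies $p(\tau\le N_{\delta,q}(p))\le\eta$ for every $p\in\Lambda$.

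### 2.4 Other Data-Derived Problems

**Definition 4.** A function $f:\Lambda\to[0,\infty]$ is *certifiable* if, for every $\eta>0$, there are a universal stopping rule and a finite number $b(w)$ for each stopping word $w$ such that
$$p\big(b(X^\tau)<f(p)\big)\le\eta\qquad\text{for all }p\in\Lambda .$$

A code $q$ satisfies Definition 3 iff every $N_{\delta,q}$ is certifiable. In one direction take $b(w)=|w|$. In the other, keep sampling after $w$ until the time exceeds $b(w)$. The function $f$ could equally be the convergence time of any given estimator. Taking $f$ to be the entropy gives the open problem of SAS.

## 3 Background

### 3.1 Mixtures of Codes

**Lemma 5.**

(i) Let $\bar q=\int q\,\mu(dq)$ and $\mu(K)=\alpha>0$. Then
$$D_n(p\|\bar q)\le\log\frac1\alpha+\frac1\alpha\int_K D_n(p\|q)\,\mu(dq).$$

(ii) Let $a_n>0$ be nondecreasing and unbounded. For every $A\subset M$, some code satisfies
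$$\limsup_n\,\sup_{p\in A}\frac{D_n(p\|q)}{a_n}\le\limsup_n\frac{R_n(A)}{a_n}.$$

*Proof.* For (i), the measure $\bar q$ dominates $\alpha$ times the average of the codes in $K$. Now apply Jensen's inequality.

For (ii), assume that the right side $s$ is finite. For large $k$ let $n_k=\max\{n:a_n\le k\}$, and choose $q_k$ with $\sup_AD_{n_k}(\cdot\|q_k)\le R_{n_k}(A)+1$. Choose the remaining $q_k$ arbitrarily, and put $q=\sum_kq_k/(k(k+1))$. If $k=\lceil a_n\rceil$, then $n\le n_k$. Hence $\sup_AD_n(\cdot\|q)\le(s+o(1))k+O(\log k)$. □

The next lemma is a form of the competitive optimality of Bayes mixtures, which goes back to Barron (1985).

**Lemma 6.** For every prior $\pi$ and every code $q$, there is a $\pi$-almost surely finite function $b$ such that $D_n(p\|q_\pi)\le D_n(p\|q)+b(p)$ for all $n$.

*Proof.* Let $m=(q+q_\pi)/2$, and let $g_n$ be the density of $q_\pi$ with respect to $m$ on the first $n$ symbols. Put $Y=\sup_n\log^+(1/g_n)$. Splitting according to the first $n$ with $g_n<2^{-y}$ gives $q_\pi(Y>y)\le2^{-y}$. Thus $E_{q_\pi}Y<\infty$, and so $E_pY<\infty$ for $\pi$-almost every $p$.

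For such $p$, if $D_n(p\|q)<\infty$, then
$$D_n(p\|q_\pi)=D_n(p\|m)+E_p\log(1/g_n)\le D_n(p\|q)+1+E_pY.\qquad\square$$

### 3.2 Results Used Without Proof

**(F1)** Countably many Borel real functions on a Polish space can be made continuous by passing to a finer Polish topology (Kechris, 1995, Section 13).

**(F2)** Let $X$ be compact and convex, and let $Y$ be convex. Let $\psi:X\times Y\to\mathbb R$ be convex and lower semicontinuous in $x$, and concave in $y$. Then $\min_x\sup_y\psi=\sup_y\min_x\psi$ (Fan, 1953).

**(F3)** Let $\gamma$ be a bounded monotone set function on a compact metric space. Suppose that it is continuous along increasing sequences of sets, and that $\gamma(K)=\inf\{\gamma(U):U\supset K\text{ open}\}$ for compact $K$. Then every analytic $A$ satisfies $\gamma(A)=\sup\{\gamma(K):K\subset A\text{ compact}\}$. This is Choquet's theorem (Kechris, 1995, Theorem 30.13).

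## 4 Characterization of Data-Derived and Weakly Compressible Classes

### 4.1 Deceptive Measures

**Definition 7.** A measure $\rho\in M$ is *$\delta$-deceptive* for $\Lambda$ if $R(\Lambda\cap V)\ge\delta$ for every neighborhood $V$ of $\rho$. The set of such measures is denoted by $\Delta_\delta(\Lambda)$. We call $\rho$ *deceptive* if it is $\delta$-deceptive for some $\delta>0$.

For $f:\Lambda\to[0,\infty]$, let $\Delta(f)$ be the set of $\rho\in M$ such that $\sup_{\Lambda\cap V}f=\infty$ for every neighborhood $V$ of $\rho$.

These sets are compact and lie in the closure of $\Lambda$. If the sources are stationary, so are the deceptive measures, but they need not be ergodic.

On i.i.d. sources over $\mathbb N$, the weak topology is the $\ell_1$ topology of the marginals. So a member of an i.i.d. class is deceptive in our sense iff it is deceptive in the sense of SAS.

**Definition 8.** A set $\Lambda\subset M$ *rejects* $\Delta\subset M$ if, for every $\eta>0$, some open $U\subset\bar{\mathbb N}^\infty$ satisfies
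$$p(U)=1\ \text{ for all }p\in\Lambda,\qquad \rho(U)\le\eta\ \text{ for all }\rho\in\Delta .$$

An open set is an event that can be confirmed in finite time. Thus $U$ is a sequential test of the null hypothesis $\Delta$, with level $\eta$ and power one on $\Lambda$.

### 4.2 Data-Derived Compressibility

**Theorem 9.** Let $\Lambda$ be any class of sources on $\mathbb N$.

(a) A function $f$ is certifiable iff $\Lambda$ rejects $\Delta(f)$.

(b) $\Lambda$ is d.w.c. iff it rejects $\Delta_\delta(\Lambda)$ for every $\delta>0$.

For σ-compact classes we can remove all reference to tests. Such classes include the countable ones, the ergodic Markov chains of all finite orders on a finite alphabet, and the hidden Markov sources on a finite alphabet with a finite irreducible hidden chain.

**Theorem 10.** Let $\Lambda$ be a σ-compact class of sources on $\mathbb N$. It is d.w.c. iff, for every $\delta>0$, each mixture of $\Lambda$ is singular to each mixture of $\Delta_\delta(\Lambda)$.

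If the sources are stationary and ergodic, then
$$\Lambda\text{ is d.w.c.}\iff W_\rho(\Lambda)=0\ \text{ for every deceptive }\rho .$$

The criterion becomes local when limits of sources remain ergodic. No regularity of the class is needed then.

**Corollary 11.** Suppose that every measure in the closure of $\Lambda$ is stationary and ergodic, as happens for every i.i.d. class. Then $\Lambda$ is d.w.c. iff no member is deceptive. A function $f$ is certifiable iff it is bounded on a neighborhood in $\Lambda$ of each member.

The first assertion contains the main theorem of SAS. The second solves their entropy problem: *an i.i.d. class admits data-derived upper bounds on the entropy iff the entropy is locally bounded on the class in the $\ell_1$ metric.*

There are two further problems in which the deceptive measures can be written down directly. Let $h$ denote entropy rate.

**Theorem 12.** Let $\Lambda$ be a σ-compact class of stationary ergodic sources on $\mathbb N$.

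(a) Suppose that the alphabet is finite, and in Definition 3 replace $D_n(p\|q)$ by $E_p\log(1/q(X^n))-nh(p)$. Then $\Lambda$ is d.w.c. iff $W_\rho(\Lambda)=0$ whenever $p_j\in\Lambda$, $p_j\to\rho$ and $\lim_jh(p_j)<h(\rho)$.

(b) Let $J:\Lambda\to\mathbb R$ be bounded. The following are equivalent.

- For all $\varepsilon,\eta>0$, some universal stopping rule and estimate $\hat J(X^\tau)$ satisfy $p(|\hat J-J(p)|>\varepsilon)\le\eta$ for all $p\in\Lambda$.
- Whenever $p_j\in\Lambda$, $p_j\to\rho$ and $J(p_j)\to z$, we have $J=z$ at $W_\rho$-almost every point of $\Lambda$.

### 4.3 Weak Compressibility at Every Rate

The alphabet is now any standard Borel space.

**Theorem 13 (Pointwise redundancy–capacity theorem).** Let $\Lambda$ be analytic and let $r$ be a target. Exactly one of the following holds.

(i) Some code meets $r$ at every $p\in\Lambda$.

(ii) There is a prior $\pi$, carried by a compact subset of $\Lambda$, such that every code $q$ satisfies
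$$\limsup_{n\to\infty}\big(D_n(p\|q)-r_n(p)\big)=\infty\qquad\text{for $\pi$-almost every }p .$$

Moreover, (i) holds iff, for every prior $\pi$ on $\Lambda$, the mixture $q_\pi$ meets $r$ at $\pi$-almost every source.

Fix a nondecreasing unbounded sequence $a_n>0$, and put
$$\overline L(p,q)=\limsup_n\frac{D_n(p\|q)}{a_n},\qquad \underline L(p,q)=\liminf_n\frac{D_n(p\|q)}{a_n}.$$

**Theorem 14 (Minimax theorem).** If $\Lambda$ is analytic, then
$$\min_q\sup_{p\in\Lambda}\overline L(p,q)=\sup_\pi\inf_q\int\overline L(p,q)\,\pi(dp)=\sup_\pi\int\overline L(p,q_\pi)\,\pi(dp).\tag{1}$$
If the alphabet is finite, (1) also holds with $\underline L$ in place of $\overline L$.

For every class, analytic or not,
$$\min_q\sup_{p\in\Lambda}\overline L(p,q)=\inf_{\Lambda=\bigcup_iA_i}\ \sup_i\ \limsup_n\frac{R_n(A_i)}{a_n},\tag{2}$$
where the infimum is over countable covers.

Ryabko's question concerns the first equality in (1), for a finite alphabet and $a_n=n$. Example 19 shows that it fails for some non-analytic classes, and that the supremum over priors need not be attained.

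Deceptive measures now describe all three kinds of compressibility.

**Corollary 15.** An analytic class $\Lambda$ on $\mathbb N$ is

- strongly compressible iff it has no deceptive measure;
- d.w.c. iff it rejects every $\Delta_\delta(\Lambda)$;
- weakly compressible iff there are no $\delta>0$ and nonempty compact $K\subset\Lambda$ with $K\subset\Delta_\delta(K)$.

### 4.4 An Operational Counterpart

Theorem 13 has a version for learning a distribution from i.i.d. samples. It says that a single prior accounts for every lower bound on pointwise rates, of the kind studied in learning theory by Antos and Lugosi (1998). For an estimator $\hat q$, write $\ell_n(p,\hat q)=E_pD(p\|\hat q_{X^n})$.

**Theorem 16.** Let $\mathcal P$ be an analytic set of distributions on $\mathbb N$. Let $\varepsilon_n\ge1/n$ be nonincreasing, with $\varepsilon_n=O(\varepsilon_{2n})$. Exactly one of the following holds.

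(i) Some estimator has $\ell_n(p,\hat q)=O(\varepsilon_n)$ at every $p\in\mathcal P$.

(ii) Under some prior on $\mathcal P$, every estimator has $\limsup_n\ell_n(p,\hat q)/\varepsilon_n=\infty$ almost surely.

## 5 Examples

### 5.1 Locality Fails, and σ-Compactness Is Needed

Let $I=[1/3,2/3]$, and let $\beta_\theta$ be the Bernoulli source with parameter $\theta$. For a probability measure $W$ on $I$, put $\rho_W=\int\beta_\theta\,W(d\theta)$. For a binary word $x$, let $p_x$ be the stationary ergodic source that repeats $x$ from a uniformly random phase. Fix a metric $d$ on $M$.

**Example 17 (Periodic sources that imitate mixtures).** Let $\mathcal W$ be a nonempty compact set of probability measures on $I$. We construct a countable class $H$ of periodic sources such that, for every $A\subset I$, the class $\Lambda_A=H\cup\{\beta_\theta:\theta\in A\}$ is d.w.c. iff
$$\text{for every }\eta>0\text{ there is a relatively open }G\supset A\text{ in }I\text{ with }\sup_{W\in\mathcal W}W(G)\le\eta.\tag{3}$$

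*Construction.* Fix $W$ and $\varepsilon>0$. Approximate $W$ by the uniform distribution on points $\theta_1,\dots,\theta_m$. Draw a word $x$ of length $n=ml$ by concatenating independent blocks of length $l$ from $\beta_{\theta_1},\dots,\beta_{\theta_m}$. If the approximation is good and $l$ is large, the law of large numbers gives $d(p_x,\rho_W)<\varepsilon$ with probability at least $1/2$.

Each word has probability at most $(2/3)^n$, and each source $p_x$ arises from at most $n$ words. So we obtain at least $(3/2)^n/(2n)$ distinct sources within $\varepsilon$ of $\rho_W$. Their laws on $n$ symbols have disjoint supports. Hence this finite family has $R_n\ge\log\big((3/2)^n/(2n)\big)\ge n/2$ for large $n$.

Let $W_1,W_2,\dots$ list a countable dense subset of $\mathcal W$, each element infinitely often. Let $H_j$ be the family just obtained for $W_j$, with $\varepsilon=1/j$ and some $n\ge j$. Put $H=\bigcup_jH_j$.

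Every neighborhood of a measure $\rho_W$ with $W\in\mathcal W$ contains infinitely many $H_j$, so $\rho_W$ is $\frac12$-deceptive. Every other measure has a neighborhood that meets only finitely many $H_j$. Such a measure is not deceptive, since adding finitely many sources to the Bernoulli class leaves it strongly compressible. By Theorem 9, $\Lambda_A$ is d.w.c. iff it rejects $\{\rho_W:W\in\mathcal W\}$.

*Proof of (3).* Suppose that $U$ rejects this set at level $\eta$. Then $G=\{\theta:\beta_\theta(U)>1/2\}$ is open, contains $A$, and has $W(G)\le2\eta$ for all $W\in\mathcal W$.

Conversely, take $G$ as in (3). By Hoeffding's inequality, there are $\varepsilon_n\to0$ such that, for every $\theta$, with $\beta_\theta$-probability at least $1-\eta$, the sample mean is within $\varepsilon_n$ of $\theta$ for all $n$. Let $U_1$ be the event that, for some $n$, all points of $I$ within $\varepsilon_n$ of the sample mean lie in $G$. Then $\beta_\theta(U_1)=1$ for $\theta\in A$, and $\beta_\theta(U_1)\le\eta$ for $\theta\notin G$.

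The sources in $H$ emit only countably many sequences. Cover these by long cylinders whose union $U_2$ has $\beta_\theta(U_2)\le\eta$ for all $\theta\in I$. Then $U_1\cup U_2$ rejects at level $3\eta$.

*First consequence.* Let $\mathcal W$ consist of the uniform distribution alone. Then $\Lambda_A$ is d.w.c. iff $A$ is Lebesgue null. The class $\Lambda_I$ is σ-compact and consists of ergodic Markov sources. Each member has a strongly compressible neighborhood, and each countable subclass is d.w.c. Yet $\Lambda_I$ is not d.w.c.

*Second consequence.* Let $A$ be any Borel subset of $I$ that is not σ-compact, such as the set of irrationals in $I$. Preiss (1973) proved that a Borel subset $Y$ of a Polish space that is not a $G_\delta$ carries a compact set of probability measures that is not uniformly tight on $Y$. Let $\mathcal W$ be such a set for $Y=I\setminus A$.

The complement in $I$ of an open $G\supset A$ is a compact subset of $Y$, so (3) fails. Thus $\Lambda_A$ is not d.w.c., although $W_\rho(\Lambda_A)=0$ for every deceptive $\rho$. For Borel sets of Bernoulli parameters, the hypothesis of Theorem 10 therefore cannot be weakened at all. □

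### 5.2 Limits of the Minimax Theorem

In this subsection a binary sequence stands for the source that emits it with probability one, and $a_n=n$.

**Example 18 (Mutual information does not decide weak compressibility).** List the nonempty binary words by increasing length as $w_1,w_2,\dots$. Call the positions $2^{j-1}+1,\dots,2^j$ the $j$th *stretch*. Let $\Lambda$ be the compact class of sequences that, for every $j$, vanish on the $j$th stretch unless they begin with $w_j$.

Under a prior $\pi$, the conditional entropy of the $j$th stretch given the past is at most $2^{j-1}q_\pi([w_j])$. If $\pi$ has no atoms, then $q_\pi([w_j])\to0$, so $H(X^n)=o(n)$. An atomic part also contributes $o(n)$. Hence, under every prior, the mutual information between source and sample is $o(n)$.

Now let $q$ be any code, and build a sequence in stages, starting from $w_1$. If the word built so far is $w_j$, pad it with zeros to length $2^{j-1}$. Then fill the $j$th stretch with the block that $q$ finds least likely. The resulting sequence lies in $\Lambda$ and has $\overline L\ge1/2$. So $\Lambda$ is not weakly compressible, and the limit superior in (1) cannot be moved outside the integral. □

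**Example 19 (No worst prior, and no theorem for arbitrary sets).** Let $S_k$ be the set of sequences that vanish at all multiples of $k$, and let $\Lambda=\bigcup_kS_k$. Let $q_k$ put fair bits in the remaining positions, so that $\overline L(\cdot,q_k)=1-1/k$ on $S_k$.

By Lemma 6, the uniform prior on $S_k$ forces $\overline L\ge1-1/k$ almost surely against every code. So the value in (1) is 1. But a mixture of all the $q_k$ has $\overline L<1$ at every source, so no prior attains this value.

Next, Zindulka (2012) proved that $[0,1]$ has a subset $S$ of Hausdorff dimension 1 on which every Borel probability measure is purely atomic. Let $\Lambda$ consist of the binary expansions of its points. For every prior $\pi$ we have $\overline L(p,q_\pi)=0$ almost surely, so the right side of (1) is 0.

For a set $A$ of sequences, $R_n(A)$ is the logarithm of the number of its prefixes of length $n$. Thus (2) is at least the Hausdorff dimension of $S$, and the left side of (1) is 1. □

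## 6 Proofs of the Data-Derived Characterizations

### 6.1 Necessity Part of Theorem 9(a)

Take a rule and bounds $b(w)$ as in Definition 4, and let $U$ be the union of the stopping cylinders. Then $p(U)=1$ on $\Lambda$.

Let $\rho\in\Delta(f)$, and let $F$ be the union of finitely many stopping cylinders. There are $p_j\to\rho$ in $\Lambda$ such that $f(p_j)$ exceeds all the bounds announced on $F$. Hence $p_j(F)\le\eta$. As $F$ is open and closed, $\rho(F)\le\eta$. Letting $F$ increase to $U$ gives $\rho(U)\le\eta$. □

### 6.2 Sufficiency Part of Theorem 9(a)

Take an open $U$ with $p(U)=1$ on $\Lambda$ and $\rho(U)\le\eta/2$ on $\Delta(f)$. List as $w_1,w_2,\dots$ the minimal nonempty words over $\mathbb N$ whose cylinders lie in $U$. These cylinders cover $U\cap\mathbb N^\infty$, so the words form a universal stopping rule. Put
$$F_k=\bigcup_{i\le k}[w_i],\qquad K_k=\{\rho\in M:\rho(F_k)\ge\eta\}.$$

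The set $K_k$ is compact and disjoint from $\Delta(f)$. Each of its points has a neighborhood on which $f$ is bounded. Therefore
$$b(w_k):=\sup\{f(p):p\in\Lambda\cap K_k\}<\infty .$$

Fix $p\in\Lambda$. If $b(w_k)<f(p)$, then $p\notin K_k$, which means $p(F_k)<\eta$. The event of error is thus contained in an increasing union of sets $F_k$, each of probability less than $\eta$. So it has probability at most $\eta$. □

### 6.3 Proof of Theorem 9(b)

If $N_{\delta,q}$ is bounded on $\Lambda\cap V$, then $R(\Lambda\cap V)\le\delta$. So every code $q$ satisfies
$$\Delta_{2\delta}(\Lambda)\subset\Delta(N_{\delta,q}).$$
Together with part (a), this proves necessity.

For sufficiency we mix codes over a countable family of neighborhoods, as SAS do. Fix a countable base of $M$. For each basic set $V$, take the code given by Lemma 5(ii) for $\Lambda\cap V$ and $a_n=n$. Let $q^*$ be a mixture of all these codes with positive weights.

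If $\rho\notin\Delta_\delta(\Lambda)$, some basic neighborhood $V$ of $\rho$ has $R(\Lambda\cap V)<\delta$. By Lemma 5(i), $N_{\delta,q^*}$ is bounded on $\Lambda\cap V$. Hence
$$\Delta(N_{\delta,q^*})\subset\Delta_\delta(\Lambda)\qquad\text{for all }\delta>0 .$$
By part (a), every $N_{\delta,q^*}$ is certifiable. □

### 6.4 Proofs of Theorem 10 and Corollary 11

The minimax step in the next lemma is the classical one of Kraft (1955).

**Lemma 20.** Let $\Lambda\subset M$ be σ-compact and $\Delta\subset M$ compact. Then $\Lambda$ rejects $\Delta$ iff each mixture of $\Lambda$ is singular to each mixture of $\Delta$.

If $\Lambda$ consists of stationary ergodic measures and $\Delta$ of stationary measures, this holds iff $W_\rho(\Lambda)=0$ for all $\rho\in\Delta$.

*Proof.* We may assume that both sets are nonempty. If $\Lambda$ rejects $\Delta$, intersect the rejecting sets for $\eta=1,\frac12,\frac13,\dots$. The intersection has probability 1 under every mixture of $\Lambda$, and probability 0 under every mixture of $\Delta$.

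Conversely, write $\Lambda$ as an increasing union of nonempty compact sets $K_j$. The mixtures of $K_j$ form a compact convex set, and so do the mixtures of $\Delta$. For a singular pair $(p,\rho)$, the infimum of
$$\int(1-g)\,dp+\int g\,d\rho$$
over continuous $g:\bar{\mathbb N}^\infty\to[0,1]$ is zero. By (F2), some $g_j$ makes this quantity at most $\eta2^{-j-1}$ simultaneously for all $p\in K_j$ and $\rho\in\Delta$.

Let $U=\bigcup_{j\ge1}\{g_j>1/2\}$. By Markov's inequality, $\rho(U)\le\eta$ on $\Delta$. Each $p\in\Lambda$ has $p(U)\ge1-\eta2^{-j}$ for all large $j$, so $p(U)=1$.

For the last assertion, let $G$ be the Borel set of sequences whose empirical measures under the shift converge to a member of $\Lambda$. By the ergodic theorem, $p(G)=1$ on $\Lambda$, and $\rho(G)=W_\rho(\Lambda)$ for stationary $\rho$. If $W_\rho(\Lambda)=0$ throughout $\Delta$, then $G$ separates all the mixtures. On the other hand, any $U$ with $p(U)=1$ on $\Lambda$ has $\rho(U)\ge W_\rho(\Lambda)$. □

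Theorem 10 follows from Theorem 9(b) and Lemma 20.

For Corollary 11, let $\Delta$ be $\Delta(f)$ or $\Delta_\delta(\Lambda)$. If $\Lambda$ meets $\Delta$, it cannot reject $\Delta$. Otherwise $\Lambda$ is contained in the σ-compact set $\overline\Lambda\setminus\Delta$. Each $\rho\in\Delta$ is ergodic, so $W_\rho$ is the point mass at $\rho$. By Lemma 20, $\overline\Lambda\setminus\Delta$ rejects $\Delta$, and hence so does $\Lambda$. Now apply Theorem 9. □

### 6.5 Proof of Theorem 12

**Part (a).** Define $N'_{\delta,q}$ like $N_{\delta,q}$, using the modified redundancy. For $\rho\in\overline\Lambda$, let
$$j(\rho)=h(\rho)-\sup_{V\ni\rho}\ \inf_{p\in\Lambda\cap V}h(p),$$
where $V$ ranges over neighborhoods of $\rho$. Let $H_n$ denote the entropy of $n$ symbols. Since $h=\inf_nH_n/n$ is upper semicontinuous, so is $j$, and the sets $\{j\ge\delta\}$ are compact. By Theorem 9(a) and Lemma 20, it suffices to show that
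$$\{j\ge2\delta\}\subset\Delta(N'_{\delta,q})\ \text{ for every }q,\qquad \Delta(N'_{\delta,q^*})\subset\{j\ge\delta\}\ \text{ for one }q^*\text{ and all }\delta .$$

Suppose $j(\rho)\ge2\delta$, and fix $n$. Every neighborhood of $\rho$ contains some $p\in\Lambda$ with $h(p)<h(\rho)-3\delta/2$ and $H_n(p)/n>h(\rho)-\delta/2$. Since $E_p\log(1/q(X^n))\ge H_n(p)$, we get $N'_{\delta,q}(p)\ge n$. This proves the first inclusion.

For the second, let $q^*$ be a mixture with positive weights of all codes that draw blocks of some length $k$ independently from a positive rational distribution $Q$. Suppose $j(\rho)<\delta$, and choose $\varepsilon>0$ with $j(\rho)+2\varepsilon<\delta$. Choose $k$ and $Q$ such that
$$E_p\log(1/Q(X^k))<k\big(h(\rho)+\varepsilon\big)$$
for $p=\rho$, and hence for all $p$ near $\rho$. Sources in $\Lambda$ near $\rho$ also satisfy $h(p)>h(\rho)-j(\rho)-\varepsilon$. By stationarity, their modified redundancy under $q^*$ is at most $n(j(\rho)+2\varepsilon)+O(1)$, uniformly. So $N'_{\delta,q^*}$ is bounded near $\rho$.

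**Part (b).** Suppose that the estimates exist, and let $p_j\to\rho$ with $J(p_j)\to z$. Let $U$ be the union of the stopping cylinders on which $|\hat J-z|>2\varepsilon$. Then $p_j(U)\le\eta$ for large $j$. As $U$ is open, $\rho(U)\le\eta$.

Every $p\in\Lambda$ with $|J(p)-z|>3\varepsilon$ has $p(U)\ge1-\eta$. These sources therefore lie in a Borel set of $W_\rho$-measure at most $\eta/(1-\eta)$. Let $\eta\to0$, and then $\varepsilon\to0$.

Conversely, assume the second condition. Taking $\rho\in\Lambda$ shows that $J$ is continuous. Cover its range by open intervals $I_1,\dots,I_m$ of length $\varepsilon$. Each $\Lambda_i=J^{-1}(I_i)$ is σ-compact, and $W_\rho(\Lambda_i)=0$ for every $\rho$ in the closure of $\Lambda\setminus\Lambda_i$.

Lemma 20 gives an open $U_i$ with $p(U_i)=1$ on $\Lambda_i$ and $p(U_i)\le\eta/m$ on $\Lambda\setminus\Lambda_i$. Stop as soon as the observed cylinder lies in some $U_i$, and output a point of $I_i$. This rule is universal and errs with probability at most $\eta$. □

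## 7 Proofs of the Pointwise Characterizations

### 7.1 A Dichotomy for General Costs

The main step uses no special property of the logarithmic loss.

**Theorem 21.** Let $Z$ be Polish, let $\mathcal Q$ be compact and metrizable, and let $c:Z\times\mathcal Q\to(-\infty,\infty]$ be lower semicontinuous. Exactly one of the following holds.

(A) Some probability measure $\mu$ on $\mathcal Q$ satisfies $\mu\{q:c(z,q)<\infty\}>0$ for every $z$.

(B) Some compactly supported probability measure $\pi$ on $Z$ satisfies $\pi\{z:c(z,q)<\infty\}=0$ for every $q$.

The first two steps of the proof resemble the construction of Joyce and Preiss (1995) and the intersection numbers of Kelley (1959), respectively. For codes, the second step is a form of the strong converse of Merhav and Feder (1995).

*Proof.* By Fubini's theorem, (A) and (B) cannot both hold. For an integer $t\ge1$, let $K_t(z)=\{q:c(z,q)\le t\}$, which is compact. Call $A\subset Z$ *easy* if there are $t$ and $\mu$ such that $\mu(K_t(z))\ge2^{-t}$ for all $z\in A$.

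*Step 1: removing the easy part.* Let $O$ be the union of all open sets that can be covered by countably many easy sets. By the Lindelöf property, $O$ itself can be so covered. If $O=Z$, a mixture of the corresponding measures $\mu$ gives (A).

Suppose instead that the closed set $F=Z\setminus O$ is nonempty. No nonempty relatively open subset of $F$ is easy. Indeed, if $V$ is open and $V\cap F$ is easy, then $V\subset O\cup(V\cap F)$ is covered by countably many easy sets, and so $V\subset O$. From now on we work in $F$, with a complete metric.

*Step 2: a finite prior that defeats every $q$.* Let $V\subset F$ be nonempty and open, and fix $t$. For $z\in V$, the set $\{\mu:\mu(K_t(z))\ge2^{-t}\}$ is closed in the compact space of probability measures on $\mathcal Q$. These sets have empty intersection, because $V$ is not easy. So finitely many of them, given by $z_1,\dots,z_m\in V$, have empty intersection.

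Consider the game in which one player picks $q$, the other picks $i$, and the first receives $\mathbf 1\{q\in K_t(z_i)\}$. It has only finitely many distinct payoff vectors, and its value is less than $2^{-t}$. By von Neumann's theorem, some probability vector $w$ satisfies
$$\sum_{i:\ c(z_i,q)\le t}w_i<2^{-t}\qquad\text{for every }q.\tag{4}$$

*Step 3: replacing the points by balls.* For all sufficiently small closed balls $B_i$ centered at the $z_i$,
$$\sum_{i:\ c(z,q)\le t\text{ for some }z\in B_i}w_i<2^{-t}\qquad\text{for every }q.\tag{5}$$
Otherwise, for each radius $1/k$ there would be some $q_k$ for which the index set in (5) has weight at least $2^{-t}$. Along a subsequence, this index set is constant and $q_k\to q$. Lower semicontinuity then gives $c(z_i,q)\le t$ for each $i$ in the set, contradicting (4).

We also require that the $B_i$ lie in $V$ and have diameter at most $2^{-t}$.

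*Step 4: iteration.* Apply Steps 2 and 3 to $V=F$ with $t=1$. Then apply them to the interior of each resulting ball with $t=2$, and so on. This produces a finitely branching tree of nested balls.

Choose a random branch, using the weights $w$ at each node. Its balls intersect in one point $z$, and we let $\pi$ be the law of $z$. The space of branches is compact and $z$ depends continuously on the branch, so $\pi$ has compact support.

Fix $q$. Conditioning on the node at level $t-1$ and using (5) gives $\pi\{c(\cdot,q)\le t\}\le2^{-t}$. These events increase with $t$, so all of them are null. This is (B). □

### 7.2 Proof of Theorem 13

Take a Polish space $Z$ and a continuous surjection $\varphi:Z\to\Lambda$. By (F1), we may assume that every $r_n\circ\varphi$ is continuous. Then
$$c(z,q)=\sup_n\big(D_n(\varphi(z)\|q)-r_n(\varphi(z))\big)$$
is lower semicontinuous on $Z\times M$, and Theorem 21 applies.

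In case (A), let $\bar q=\int q\,\mu(dq)$. For each $z$ there is a $t$ with $\alpha=\mu\{q:c(z,q)\le t\}>0$. Lemma 5(i) gives $c(z,\bar q)\le t+\log(1/\alpha)$. This is (i).

In case (B), the image of $\pi$ under $\varphi$ satisfies (ii). Here an infinite supremum forces an infinite limit superior, because an infinite value of $D_n$ persists for all larger $n$.

The two alternatives clearly exclude each other. If (i) holds, Lemma 6 shows that each $q_\pi$ meets $r$ almost surely. If (ii) holds, the mixture of the prior in (ii) does not. □

### 7.3 Proofs of Theorem 14 and Corollary 15

Let $v=\inf_q\sup_\Lambda\overline L$. By Lemma 5(i), a mixture of a minimizing sequence of codes attains $v$. By Lemma 6, $q_\pi$ attains the infimum over $q$ in the middle term of (1). Both remarks apply to $\underline L$ too.

The middle term of (1) is clearly at most $v$. If $s<v$, no code meets the target $r_n=sa_n$ at every source. Theorem 13 then gives a compactly supported prior under which every code has $\overline L\ge s$ almost surely. This proves (1) for $\overline L$. The lower bound for $\underline L$ is proved in Appendix A.

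For (2), given a countable cover, mix the codes that Lemma 5(ii) provides for its members. This shows that $v$ is at most the right side. Conversely, if $q$ attains $v$ and $s>v$, the sets
$$A_i=\{p\in\Lambda:D_n(p\|q)\le sa_n\text{ for all }n\ge i\}$$
cover $\Lambda$, and each has $\limsup_nR_n(A_i)/a_n\le s$. □

We turn to Corollary 15. A strongly compressible class has no deceptive measure. If there is none, compactness of $M$ covers $\Lambda$, for each $\delta$, by finitely many sets with $R<\delta$. Lemma 5 then gives $R(\Lambda)=0$ and strong compressibility. The second assertion is Theorem 9(b).

Suppose that $\Lambda$ is not weakly compressible. Then $v>0$ for $a_n=n$. Take $0<\delta<v$ and the prior found above for $s=\delta$, and let $K$ be its support. Each nonempty relatively open subset of $K$ has positive prior probability, so by Lemma 5(ii) it has $R\ge\delta$. Thus $K\subset\Delta_\delta(K)$.

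Conversely, suppose that $q$ compresses $\Lambda$ weakly, and let $K\subset\Lambda$ be nonempty and compact. The closed sets $\{p\in K:N_{\delta/2,q}(p)\le i\}$ cover $K$. By Baire's theorem, one of them has an interior point relative to $K$. That point is not $\delta$-deceptive for $K$. □

## Appendix A. Lower Bounds at All Large Sample Sizes

Let the alphabet be finite, and let $0<s<\inf_q\sup_\Lambda\underline L$. We construct a prior under which every code has $\underline L\ge s$ almost surely. The argument adapts the reflexive capacities of Meyers (1970).

Put $n_1=1$ and $n_{k+1}=\min\{n:a_n\ge a_{n_k}+1\}$, and write $b_k=a_{n_k}\ge k-1$. For $n_k\le n<n_{k+1}$ we have $D_n\ge D_{n_k}$ and $a_n<b_k+1$. Hence $\underline L=\liminf_kD_{n_k}/b_k$.

By compactness, there is a finite set $\mathcal N_k$ of codes such that every code $q$ satisfies $q<2u$ on $\mathcal X^{n_k}$ for some $u\in\mathcal N_k$. We may take each $u$ to be positive on $\mathcal X^{n_k}$. The sets
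$$G_{k,u}=\{p:D_{n_k}(p\|u)<sb_k+1\},\qquad u\in\mathcal N_k,$$
are open. For every $q$, one of them contains $\{p:D_{n_k}(p\|q)<sb_k\}$.

Consider the Banach space of arrays $\lambda=(\lambda_{k,u})$ with norm
$$\|\lambda\|^2=\sum_kk^{-4}\Big(\sum_{u\in\mathcal N_k}|\lambda_{k,u}|\Big)^2 .$$
It is reflexive, being an $\ell^2$ sum of finite-dimensional spaces. For $\lambda\ge0$, let $\Phi_\lambda=\sum_{k,u}\lambda_{k,u}\mathbf 1_{G_{k,u}}$, and define
$$\gamma(A)=\min\big\{1,\ \inf\{\|\lambda\|:\lambda\ge0,\ \Phi_\lambda\ge1\text{ on }A\}\big\}.$$

**The function $\gamma$ satisfies the hypotheses of (F3).** It is monotone. It is outer regular, because the sets $\{\Phi_\lambda>1-\varepsilon\}$ are open.

Let $A_j\uparrow A$ with $g=\sup_j\gamma(A_j)<1$. Choose $\lambda^j\ge0$ with $\|\lambda^j\|\le g+\varepsilon$ and $\Phi_{\lambda^j}\ge1$ on $A_j$. By reflexivity and Mazur's lemma, there are convex combinations $\kappa^i$ of $\{\lambda^j:j\ge i\}$ and a limit $\lambda$ with $\sum_i\|\kappa^i-\lambda\|\le\varepsilon$. The array $\lambda^*=\lambda+\sum_i|\kappa^i-\lambda|$ dominates every $\kappa^i$. So $\Phi_{\lambda^*}\ge1$ on $A$, and $\gamma(A)\le g+2\varepsilon$.

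**We have $\gamma(\Lambda)>0$.** Otherwise, summing a sequence of arrays gives some $\lambda\ge0$ with $\|\lambda\|\le1$ and $\Phi_\lambda=\infty$ on $\Lambda$. Then each $p\in\Lambda$ has infinitely many $k$ with
$$\sum_{u:\,p\in G_{k,u}}\lambda_{k,u}\ge k^{-2}.$$
Let $\bar q$ be the mixture that gives $u\in\mathcal N_k$ a weight proportional to $k^{-4}\lambda_{k,u}$. Since $\sum_u\lambda_{k,u}\le k^2$, the normalizing constant is less than 2. For the indices $k$ just found, Lemma 5(i) gives
$$D_{n_k}(p\|\bar q)\le sb_k+2+6\log k .$$
Thus $\underline L(\cdot,\bar q)\le s$ on $\Lambda$, contrary to the choice of $s$.

**Construction of the prior.** By (F3), some compact $K\subset\Lambda$ has $\gamma(K)>g$ for some $g>0$. So every finitely supported $\lambda\ge0$ with $\|\lambda\|\le g$ has $\min_K\Phi_\lambda<1$. The map $\pi\mapsto\int\Phi_\lambda\,d\pi$ is lower semicontinuous. By (F2), one prior $\pi$ on $K$ satisfies $\int\Phi_\lambda\,d\pi\le1$ for all such $\lambda$.

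Taking $\lambda$ with a single nonzero entry, equal to $gk^2$, gives $\pi(G_{k,u})\le1/(gk^2)$. Therefore every code $q$ satisfies
$$\pi\{p:D_{n_k}(p\|q)<sb_k\}\le\frac1{gk^2}.$$
The Borel–Cantelli lemma completes the proof. □

## Appendix B. Proof of Theorem 16

The alternatives exclude each other. Let $\mathcal Q$ be the compact product space of maps from words over $\mathbb N$ to distributions on $\bar{\mathbb N}$. The risk $\ell_n$ is a sum of products of nonnegative lower semicontinuous functions of $(p,\hat q)$, so it is lower semicontinuous. Hence so is
$$c(p,\hat q)=\inf\{t\in\mathbb N:\ell_n(p,\hat q)\le t\varepsilon_n\text{ for all }n\ge t\}.$$
Parametrize $\mathcal P$ continuously by a Polish space and apply Theorem 21. Case (B) gives (ii).

In case (A) we use the progressive mixture of Yang and Barron (1999). Given $n\ge2$ samples, put $m=\lfloor n/2\rfloor$. Let $x$ be the first $m$ samples and $Y^m$ the next $m$. Form the code $Q_x=\int(\hat q_x)^\infty\,\mu(d\hat q)$, and output
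$$\frac1m\sum_{i=0}^{m-1}Q_x(\cdot\mid Y^i),$$
with any mass at $\infty$ moved to 1. By convexity and the chain rule, the risk at $p$ is at most $E_xD_m(p^\infty\|Q_x)/m$.

Choose $t$ with $\alpha=\mu\{\hat q:c(p,\hat q)\le t\}>0$. Applying Lemma 5(i) and averaging over $x$ bounds the risk, for $m\ge t$, by
$$t\varepsilon_m+\frac1m\log\frac1\alpha=O(\varepsilon_n).$$
This is (i). □
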